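\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{property}{Property}

\begin{document}

\title{Doubly-Generalized LDPC Codes: A Short Proof of the Stability Bound over the BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the binary erasure channel (BEC), the iterative decoding threshold of a doubly-generalized low-density parity-check ensemble is at most $P^{-1}(1/C)$, where the polynomial $P$ and the constant $C$ count the weight-2 codewords of the variable and check component codes. Paolini, Fossorier and Chiani obtained this stability bound by differentiating transfer functions written as sums of matrix ranks. In this paper, a short self-contained proof is given. It rests on a single inequality, valid at every node and for all erasure probabilities, and it uses no ranks, no derivatives and no stability criterion. When the channel is worse than the bound, the proof also gives an explicit erasure probability below which the decoder never descends.
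\end{abstract}

\section{Introduction}\label{section:introduction}

A low-density parity-check (LDPC) code \cite{gallager} is described by a sparse bipartite graph whose variable nodes (VNs) are repetition codes and whose check nodes (CNs) are single parity-check (SPC) codes. Allowing any linear block code at the CNs gives a generalized LDPC (GLDPC) code \cite{tanner}. Allowing it at the VNs too gives a doubly-generalized LDPC (D-GLDPC) code \cite{wang}.

For an LDPC ensemble with degree distributions $\lambda$ and $\rho$, the stability condition \cite{luby,rsu,mct} limits the iterative decoding threshold $q^*$ over the BEC to $q^*\leq[\lambda'(0)\rho'(1)]^{-1}$. Paolini, Fossorier and Chiani \cite[Theorem 4]{pfc}, continuing \cite{pfc07}, showed that for D-GLDPC ensembles this becomes
\begin{align}\label{eq:bound}
q^*\leq P^{-1}\left(\frac{1}{C}\right),
\end{align}
with $P$ and $C$ as in \eqref{eq:PC} below. Their proof starts from the expression of the extrinsic information transfer (EXIT) functions in terms of split information functions \cite{akt}, which are sums of ranks of submatrices. It differentiates this expression, determines which column deletions lower a rank, and reduces the resulting multiple sum to $P$ by a binomial identity. The bound then follows from the stability criterion on the slopes of the EXIT curves. The later extension to multi-edge type ensembles \cite{met} takes the same route, and refers back to \cite{pfc} for the counting argument.

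In this paper, \eqref{eq:bound} is proved without evaluating the EXIT functions or their slopes. A weight-2 codeword whose information bits have been erased ties two edges of a node together, so that an erasure entering on one of them leaves on the other. We call such edges \emph{partners}. The numbers $P(q)$ and $C$ are just the mean numbers of partners of an edge, at a VN and at a CN, and this replaces the rank computation. Counting partners bounds the output erasure probability of each node from below by a fractional linear function. These functions compose explicitly, so that an induction replaces the stability criterion.

Several of the ingredients have precedents. It is standard that erasure decoding fails when the erasures cover a codeword; this appears in rank form as \cite[Theorem 1]{pfc}, and it underlies the link between the minimum distance of a code and the behavior of its EXIT function near zero \cite{mct}. Partners are a channel-dependent version of the clusters that Andriyanova and Tillich \cite{at} use to study minimum distance. A CN is viewed as a VN with all its information bits erased, as in \cite{pfc,met}. Comparison with fractional linear functions is a classical device for branching processes; see Agresti \cite{agresti}. The contribution here is the short proof obtained by combining these ideas, together with the explicit estimate \eqref{eq:floor}.

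Section~\ref{section:definitions} fixes the model. The node inequality is proved in Section~\ref{section:partners}, and the stability bound in Section~\ref{section:bound}. Section~\ref{section:matching}, which the bound does not need, recovers the derivative matching condition of \cite{pfc}. Section~\ref{section:conclusion} concludes the paper.

\section{Definitions and Basic Notation}\label{section:definitions}

The setting is that of \cite{pfc}. An ensemble has a finite set $\mathcal V$ of VN types and a finite set $\mathcal K$ of CN types. A node of type $i$ has $n_i$ edges and carries an $(n_i,k_i)$ binary linear code with minimum distance $d_{\min}\geq2$ and generator matrix $\mathbf G_i$. At a VN, the matrix is part of the type and the $k_i$ information bits are sent over the channel. At a CN, any generator matrix may be chosen. The fraction of edges attached to type $i$ is $\lambda_i$ for $i\in\mathcal V$ and $\rho_i$ for $i\in\mathcal K$. We write $d$ for the largest node degree.

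Let $A^{(i)}_{2,u}$ be the number of weight-2 codewords of type $i$ whose information word has weight $u$, and let $A^{(i)}_2=\sum_uA^{(i)}_{2,u}$. Set
\begin{align*}
P_i(x)=\sum_{u=1}^{k_i}\frac{2A^{(i)}_{2,u}}{n_i}\,x^u,\qquad C_i=P_i(1)=\frac{2A^{(i)}_2}{n_i},
\end{align*}
and
\begin{align}\label{eq:PC}
P(x)=\sum_{i\in\mathcal V}\lambda_iP_i(x),\qquad C=\sum_{i\in\mathcal K}\rho_iC_i.
\end{align}
Types with $d_{\min}\geq3$ contribute zero to these sums. Unless it vanishes identically, $P$ is an increasing bijection of $[0,\infty)$. If $P\equiv0$ or $C=0$, we read $P^{-1}(1/C)$ as $+\infty$.

Consider a node of type $i$ with information word $\mathbf x$, whose edges carry the bits of $\mathbf x\mathbf G_i$. Each information bit is erased with probability $q$, the input on each edge is erased with probability $p$, and an output edge $j$ is drawn uniformly, all independently. The node observes the unerased information bits and the unerased inputs on the edges other than $j$. Under maximum a posteriori (MAP) erasure correction, it outputs the bit on edge $j$ if these observations determine it, and an erasure otherwise. Let $f_i(p,q)$ be the probability of an erasure, which by linearity does not depend on $\mathbf x$.

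A CN sees no channel output, which is the case $q=1$. The average output erasure probabilities of the VNs and of the CNs are therefore
\begin{align*}
f(p,q)=\sum_{i\in\mathcal V}\lambda_if_i(p,q),\qquad g(p)=\sum_{i\in\mathcal K}\rho_if_i(p,1),
\end{align*}
and the EXIT functions of \cite{pfc} are $I_{E,V}=1-f$ and $I_{E,C}=1-g$, with a priori information $I_A=1-p$. Over a BEC with erasure probability $q$, the asymptotic erasure probability $p_\ell$ of the CN-to-VN messages after $\ell$ iterations, and the threshold, are given by
\begin{align*}
p_0=1,\qquad p_{\ell+1}=g\big(f(p_\ell,q)\big),\qquad q^*=\sup\{q\in[0,1]:p_\ell\to0\}.
\end{align*}

\section{Forcing an Erasure by a Weight-2 Codeword}\label{section:partners}

\begin{definition}\label{def:partners}
Fix the erased information bits of a node of type $i$. Two of its edges are \emph{partners} if they form the support of a codeword $\mathbf v\mathbf G_i$ such that every `1' of $\mathbf v$ lies on an erased information bit.
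\end{definition}

\medskip
\begin{example}
At an SPC CN, any two edges are partners. The two edges of a length-2 repetition VN are partners when its only information bit is erased.
\end{example}

\medskip
\begin{theorem}\label{theorem:node}
For every node type $i$ and all $p,q\in[0,1]$,
\begin{align}\label{eq:node}
f_i(p,q)\geq P_i(q)\,h(p),\qquad\text{where}\quad h(p)=\frac{p}{1+dp}.
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $m\leq d$ be the number of partners of the output edge $j$. A weight-2 codeword with a weight-$u$ information word supplies a partner exactly when its support contains $j$ and those $u$ information bits are erased. This has probability $(2/n_i)\,q^u$. Different codewords supply different partners, so
\begin{align}\label{eq:mean}
\mathbb E[m]=P_i(q).
\end{align}

Suppose that the input on some partner of $j$ is erased, and take $\mathbf v$ from Definition~\ref{def:partners}. The information words $\mathbf x$ and $\mathbf x+\mathbf v$ give the same observations but opposite bits on edge $j$, so the output is an erasure. Given $j$ and the erased information bits, some partner has an erased input with probability $1-(1-p)^m$. Since $(1-p)^m(1+mp)\leq(1-p)^m(1+p)^m\leq1$, we obtain
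\begin{align*}
f_i(p,q)\geq\mathbb E\big[1-(1-p)^m\big]\geq\mathbb E\left[\frac{mp}{1+mp}\right]\geq\frac{\mathbb E[m]\,p}{1+dp},
\end{align*}
which is \eqref{eq:node}.
\end{IEEEproof}

\section{Stability Bound for D-GLDPC Codes}\label{section:bound}

The main theorem follows by applying \eqref{eq:node} once on each side of the graph.

\medskip
\begin{theorem}[Stability bound]\label{theorem:main}
The threshold over the BEC of a D-GLDPC ensemble with MAP erasure correction at each node satisfies $q^*\leq P^{-1}(1/C)$. More precisely, if $q\in[0,1]$ and $CP(q)>1$, then for all $\ell\geq0$
\begin{align}\label{eq:floor}
p_\ell\geq\delta:=\frac{CP(q)-1}{d\,\big(1+P(q)\big)}>0.
\end{align}
\end{theorem}
\begin{IEEEproof}
Averaging \eqref{eq:node} over the types gives $f(p,q)\geq P(q)h(p)$ and $g(p)\geq Ch(p)$. As $h$ is increasing on $[0,\infty)$,
\begin{align*}
p_{\ell+1}\geq C\,h\big(P(q)\,h(p_\ell)\big)=\frac{CP(q)\,p_\ell}{1+d\,\big(1+P(q)\big)\,p_\ell}.
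\end{align*}
The right-hand side increases with $p_\ell$ and equals $\delta$ at $p_\ell=\delta$. Hence $p_\ell\geq\delta$ implies $p_{\ell+1}\geq\delta$. By \eqref{eq:mean} we have $C\leq d$, so $p_0=1\geq\delta$, and \eqref{eq:floor} follows by induction.

Every $q\in[0,1]$ above $P^{-1}(1/C)$ has $CP(q)>1$. For such $q$ the sequence $p_\ell$ does not tend to zero, which proves the bound on $q^*$.
\end{IEEEproof}

\medskip
\begin{property}
For a GLDPC ensemble $P(x)=\lambda_2x$, where $\lambda_2$ is the fraction of edges on length-2 repetition VNs, so $q^*\leq[\lambda_2C]^{-1}$. If moreover all the CNs are SPC codes, then $C_i=n_i-1$ and $C=\rho'(1)$, which gives the LDPC bound.
\end{property}

\medskip
\begin{property}
The bound also holds if the threshold is defined through the transmitted bits instead of the messages. Indeed, if $CP(q)>1$, some VN type with $\lambda_i>0$ has a weight-2 codeword $\mathbf v\mathbf G_i$; let $u$ be the weight of $\mathbf v$. At any iteration, the two inputs on the support of this codeword and the $u$ bits on the support of $\mathbf v$ are all erased with probability at least $\delta^2q^u$. The node then cannot tell $\mathbf x$ from $\mathbf x+\mathbf v$, and those $u$ bits remain unknown.
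\end{property}

\section{Derivative Matching}\label{section:matching}

The case of equality discussed in \cite{pfc} is stated in terms of the slopes of the EXIT curves. These are obtained from an upper estimate that agrees with \eqref{eq:node} to first order in $p$.

\medskip
\begin{theorem}\label{theorem:upper}
For every node type $i$ and all $p,q\in[0,1]$,
\begin{align*}
f_i(p,q)\leq P_i(q)\,p+\binom d2p^2.
\end{align*}
\end{theorem}
\begin{IEEEproof}
If the output is an erasure, two information words that fit the observations give different bits on edge $j$. Let $\mathbf v$ be their sum. It vanishes on the unerased information bits, while $\mathbf v\mathbf G_i$ has a `1' on edge $j$ and all its other `1's on edges with erased inputs. Since $d_{\min}\geq2$, the weight of $\mathbf v\mathbf G_i$ is at least 2. If it is 2, a partner of $j$ has an erased input, an event of probability at most $\mathbb E[m]\,p=P_i(q)\,p$. Otherwise at least two inputs are erased, an event of probability at most $\binom d2p^2$.
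\end{IEEEproof}

\medskip
Theorems~\ref{theorem:node} and~\ref{theorem:upper} give $f(p,q)=P(q)\,p+O(p^2)$ and $g(p)=Cp+O(p^2)$. Thus, for $C>0$, the curves $I_{E,V}$ and $I_{E,C}^{-1}$ meet at $I_A=1$, where their slopes with respect to $I_A$ are $P(q)$ and $1/C$. The derivative matching condition asks that these slopes agree at $q=q^*$. It therefore holds exactly when $q^*=P^{-1}(1/C)$.

\section{Conclusion}\label{section:conclusion}

The stability bound for D-GLDPC codes over the BEC has been derived from one inequality at a single node, followed by an induction over the iterations. The quantities $P(q)$ and $C$ enter as mean numbers of partners, which explains why only component codes of minimum distance 2 appear in the bound. When their product exceeds 1, the message erasure probability stays at or above the explicit level \eqref{eq:floor} at every iteration.

\end{document}
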